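\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\e{\varepsilon}
\def\PP{\mathcal P}
\def\QQ{\mathcal Q}
\def\TT{\mathcal T}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{Analyticity in semilinear free boundary problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that regular free boundaries in the Alt--Phillips problem are real analytic for every exponent $\gamma\in(-2,2)$, and that so are $u^{\frac{2-\gamma}{2}}$ and $u/d^{\frac{2}{2-\gamma}}$. For the free boundary, the potential need not be homogeneous, monotone, or smooth: flat free boundaries of $\Delta u=F'(u)$ are analytic for all $F\in C^1(0,\infty)$ satisfying scale-invariant growth bounds.

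The result is sharp in two ways. Every analytic hypersurface is locally the free boundary of exactly one regular solution. Moreover, for $\gamma\in(0,1)$ all $C^1$ free boundaries are analytic, while in dimensions $n\geq3$ there are solutions whose free boundary is Lipschitz and not $C^1$.
\end{abstract}

\maketitle

\section{Introduction}

Given a potential $F>0$ on $(0,\infty)$, consider the energy
\[
J(u):=\int_{D\cap\{u>0\}}{\textstyle\frac12}|\nabla u|^2+F(u)
\]
among nonnegative functions in $D\subset\R^n$, $n\ge2$. Its minimizers solve
\begin{equation}\label{EL}
\Delta u=F'(u)\quad\textrm{in}\quad\{u>0\},
\end{equation}
and they can vanish on open sets when $F^{-1/2}$ is integrable at the origin. This paper is about the regularity of the free boundary $\partial\{u>0\}$.

The model case is the Alt--Phillips problem
\[
F(t)=c\,t^\gamma,\qquad \gamma\in(-2,2),\qquad \beta:=\frac{2}{2-\gamma},
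\]
where we take $c=1/\gamma$ if $\gamma>0$. It contains the Bernoulli problem ($\gamma=0$) and the obstacle problem ($\gamma=1$). The range cannot be enlarged: there is no free boundary for $\gamma\ge2$, and a free boundary costs infinite energy for $\gamma\le-2$. The following is known near regular points.
\begin{enumerate}
\item The free boundary is $C^{1,\alpha}$, by Alt--Phillips \cite{AP86} and De Silva--Savin \cite{DS21,DS23}.
\item It is $C^\infty$, and so are $u^{1/\beta}$ and $u/d^\beta$, where $d$ is the distance to the free boundary. This is due to Restrepo and Ros-Oton \cite{RR} for $\gamma\in(0,2)$. Negative exponents were then treated by Carducci--Tortone \cite{CT} and Chen--Lan--Wu \cite{CLW}.
\item It is analytic for $\gamma=0$ and $\gamma=1$, by Kinderlehrer--Nirenberg \cite{KN77}, and for $\gamma\in(1,2)$, by Fotouhi--Koch \cite{FK}.
\item For non-homogeneous potentials, Allen--Kriventsov--Shahgholian \cite{AKS} proved that flat free boundaries of minimizers are $C^\infty$ if $\frac23<\gamma_1\le tF'/F\le\gamma_2<2$ and $F'$ satisfies a further condition related to the Kelvin transform. They left the case $\gamma_1\le\frac23$ as an open problem.
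\end{enumerate}

We prove analyticity in the whole range $\gamma\in(-2,2)$, and for a class of potentials that contains that of \cite{AKS}, including the case left open there.

\subsection{Main results}

We assume that $F\in C^1(0,\infty)$ is positive and that, for some $\Lambda$ and all $t>0$,
\begin{equation}\label{H}
t|F'(t)|\le\Lambda F(t),\qquad
\int_0^t\bigg(\sqrt{\frac{F(\tau)}{F(t)}}+\sqrt{\frac{F(t)}{F(\tau)}}\,\bigg)d\tau\le\Lambda t .
\end{equation}
This holds whenever $\sup|tF'/F|<2$, and for $F=ct^\gamma$ it holds exactly when $|\gamma|<2$.

Let $g$ be the inverse of $t\mapsto\int_0^t(2F)^{-1/2}$, extended by zero to $(-\infty,0]$. Then $g(x_n)$ is the one-dimensional solution. The integral bound in \eqref{H} says, in a scale-invariant way, that it has finite energy and reaches zero at a finite distance. We say that $u$ is \emph{$\e$-flat} in $B_r(x_0)$, in the unit direction $e$, if
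\[
g\big((x-x_0)\cdot e-\e r\big)\le u(x)\le g\big((x-x_0)\cdot e+\e r\big)\quad\textrm{in}\quad B_r(x_0).
\]
A point $x_0\in\partial\{u>0\}$ is \emph{regular} if, for every $\e>0$, this holds for some $r$ and $e$.

\begin{theorem}\label{thm AP}
Let $\gamma\in(-2,2)$ and $F(t)=ct^\gamma$. Assume that either
\begin{itemize}
\item[(a)] $u$ is a minimizer of $J$ in $B_1$; or
\item[(b)] $\gamma>0$, and $0\le u\in C^\beta(B_1)$ solves $\Delta u=u^{\gamma-1}$ in $\{u>0\}$.
\end{itemize}
Then, in a neighborhood of any regular point,
\begin{itemize}
\item $\partial\{u>0\}$ is a real analytic hypersurface;
\item $u^{1/\beta}$ and $u/d^\beta$ extend from $\{u>0\}$ to real analytic functions.
\end{itemize}
Moreover, in case {\rm(b)} a free boundary point $x_0$ is regular as soon as, for some unit vector $e$,
\begin{equation}\label{tangent}
\{u>0\}\cap B_r(x_0)\subset\{(x-x_0)\cdot e>-o(r)\}\quad\textrm{as}\quad r\to0.
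\end{equation}
\end{theorem}

Case (b) is the setting of \cite[Theorem 1.1]{RR}. Condition \eqref{tangent} holds if $\{u>0\}$ is a $C^1$ domain near $x_0$.\footnote{If $u>0$ on both sides of a $C^1$ free boundary, the proof applies to each side separately.} Thus the implication $C^{1,\alpha}\Rightarrow C^\infty$ of \cite{RR} becomes $C^1\Rightarrow$ analytic.

For general potentials we work with viscosity solutions; see Definition \ref{def visc}. They include all continuous minimizers and, when $tF'\ge F/\Lambda$, all $C^1$ solutions of \eqref{EL}.

\begin{theorem}\label{thm F}
Let $F$ satisfy \eqref{H}. There are $\e_0,C>0$, depending only on $n$ and $\Lambda$, with the following property. Let $u$ be a viscosity solution which is $\e$-flat in $B_1$ in the direction $e_n$, with $\e\le\e_0$. Then, in $B'_{1/2}\times(-\frac12,\frac12)$, the free boundary is a graph $\{x_n=h(x')\}$ with
\[
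\|D^kh\|_{L^\infty(B'_{1/2})}\le\e\,C^{k+1}k!\qquad\textrm{for all}\quad k\ge0.
\]
\end{theorem}

Here the right hand side $F'$ is merely continuous on $(0,\infty)$, and it may change sign infinitely often near $0$. The next result shows that analyticity is the only local constraint on a regular free boundary. For $F=ct^\gamma$ with $\gamma\in[1,2)$, an existence statement of this kind appears in \cite{FK}.

\begin{theorem}\label{thm converse}
Let $F$ satisfy \eqref{H}, and let $\Omega$ be a domain with analytic boundary near $0\in\partial\Omega$. In a small ball $B_\rho$ there is a continuous minimizer $u$ of $J$ for which $\{u>0\}=\Omega\cap B_\rho$ and $0$ is regular. Any viscosity solution with these two properties coincides with $u$ near $0$.
\end{theorem}

Finally, one may ask whether $C^1$ can be weakened to Lipschitz. It can for $\gamma=0$, by Caffarelli's theorem \cite{Caf87}, and for $\gamma\in[1,2)$, where positive density of $\{u=0\}$ is enough \cite{Caf77,WY22}. We show that it cannot for any exponent in between.

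\begin{theorem}\label{thm cone}
Let $\gamma\in(0,1)$ and $n\ge3$. For an unbounded set of values $\lambda>0$, there is a $\beta$-homogeneous solution $0\le u\in C^\beta_{\rm loc}(\R^n)$ of $\Delta u=u^{\gamma-1}$ in $\{u>0\}$ such that
\[
\{u>0\}=\Big\{x_3>-\lambda\sqrt{x_1^2+x_2^2}\,\Big\}.
\]
\end{theorem}

We do not claim that these cones are minimizers; for $n=3$ and $\gamma\le\frac23$ they are not, by \cite{Fer26}. We leave open whether minimizers can have singular Lipschitz free boundaries. Other axially symmetric cones were constructed, for $\gamma$ close to $1$, by Savin--Yu \cite{SY}.

\subsection{The linearized equation}

Following \cite{AP86,DS21}, we write $u=g(w)$ with $w\ge0$, and we set
\[
\omega(y):=g'(y)^2=2F(g(y)),\qquad b:=\frac{\omega'}{2\omega}.
\]
The energy and the equation become
\[
\mathcal J(w):=\frac12\int_{\{w>0\}}\omega(w)\big(|\nabla w|^2+1\big),\qquad
\PP w:=\Delta w+b(w)\big(|\nabla w|^2-1\big)=0.
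\]
Linearizing at $w=x_n$, and calling $y$ the last variable, we find the operator
\[
Lz:=\Delta z+2b(y)z_y=\omega^{-1}\dv(\omega\nabla z)\quad\textrm{in}\quad\{y>0\}.
\]
In the Alt--Phillips problem $w$ is a multiple of $u^{1/\beta}$, and $\omega$ is a multiple of $y^s$, with $s=\frac{2\gamma}{2-\gamma}>-1$. In general we only know that, for some integer $N\ge2$,
\begin{equation}\label{W}
y|\omega'(y)|\le N\omega(y),\qquad\int_0^y\omega\le Ny\,\omega(y)\qquad\textrm{for all}\quad y>0.
\end{equation}
This is enough for a first order Schauder estimate; for power weights see \cite{TTV}. Let $S:=\mathbb T\times(0,1)$, where $\mathbb T:=\R^{n-1}/2\pi\mathbb Z^{n-1}$.

\begin{theorem}\label{thm schauder}
Let $0<\omega\in C^1(0,\infty)$ satisfy \eqref{W}, and let $\alpha\in(0,1)$. For each vector field $G\in C^\alpha(\overline S)$ there is a unique $z=\TT G\in C^{1,\alpha}(\overline S)$, vanishing on $\{y=1\}$, such that
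\[
\int_S\omega\,\nabla z\cdot\nabla\phi=\int_S\omega\,G\cdot\nabla\phi
\]
for all Lipschitz $\phi$ vanishing on $\{y=1\}$. Moreover, $\|z\|_{C^{1,\alpha}}\le C(n,N,\alpha)\|G\|_{C^\alpha}$.
\end{theorem}

\subsection{Strategy of the proofs}

We write the level sets $\{w=y\}$ as graphs $x_n=y+v(x',y)$. This is the hodograph transform of \cite{KN77}, used in this context in \cite{FK,AKS,CT}. It leads to an equation
\[
\dv\big(\omega(y)A(\nabla v)\big)=0,
\]
where $A$ is a rational map that does not depend on $F$. The potential enters only through a function of $y$, while the free boundary is described by the dependence of $v$ on $x'$. Hence we never need to differentiate the equation in $y$. The scheme is
\[
\textrm{flatness}\quad\overset{(i)}{\Longrightarrow}\quad v\in C^{1,\alpha}\quad\overset{(ii)}{\Longrightarrow}\quad v\ \textrm{analytic in}\ x'\quad\overset{(iii)}{\Longrightarrow}\quad v\ \textrm{determined by}\ v(\cdot,0).
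\]

Step $(i)$ is an improvement of flatness in the spirit of \cite{DeS11,DS21,DS23}. Instead of a Harnack inequality and compactness, we use a direct comparison with a Fourier series in a slab of height $\delta$, where the lateral data have an effect of order $e^{-c/\delta}$. As observed in \cite{CT} for powers, taking $\alpha$ close to $1$ then gives the natural boundary condition for $v$.

For $(ii)$ we translate $v$ tangentially near a point, and use Theorem \ref{thm schauder} to show that the result depends holomorphically on the translation. This is Angenent's parameter trick \cite{Ang90}, in the localized form of \cite{EPS03}; see also \cite{FK}, and \cite{KoN} for partial analyticity in uniformly elliptic problems.

Step $(iii)$ is a Cauchy--Kovalevskaya theorem for a singular integral system, which we prove with weighted norms as in \cite{Wal85}. It gives Theorem \ref{thm converse}. When $\omega=y^s$ the system makes sense for complex $y$, and this gives analyticity in all variables.

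Theorem \ref{thm cone} comes from matching two families of solutions of an ODE, which spiral in opposite directions. Spiraling has been used in a similar way in geometry, for instance in \cite{Boh98}.

\subsection{Organization of the paper}

Section \ref{sec2} introduces the hodograph transform and viscosity solutions. Section \ref{sec3} deals with $L$ and contains the proof of Theorem \ref{thm schauder}. Step $(i)$ is carried out in Section \ref{sec4}. Theorems \ref{thm AP}--\ref{thm converse} are proved in Section \ref{sec5}, and Theorem \ref{thm cone} in Section \ref{sec6}. Section \ref{sec7} proves two lemmas that are needed only for non-minimizing solutions.

\subsection{Notations and conventions}

We write $x=(x',x_n)$, or $(x',y)$ in hodograph variables. A prime on $\nabla$, $\Delta$, $\dv$, or a ball refers to $x'$, and $Q_r:=B_r'\times(0,r)$. As in \cite{RR}, $C^\beta=C^{k,\alpha}$ with $k+\alpha=\beta$ and $\alpha\in(0,1]$. Minimality is with respect to compactly supported perturbations. Alt--Phillips minimizers are continuous \cite{AP86,DS23}.

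A vector field $X$ is said to satisfy $\dv(\omega X)=0$ \emph{weakly} in $Q_r$ if $\int\omega X\cdot\nabla\phi=0$ for all Lipschitz $\phi$ vanishing on $\partial Q_r\cap\{y>0\}$. This includes the natural boundary condition on $\{y=0\}$.

In Sections \ref{sec2}--\ref{sec5}, constants depend only on $n$, $N$, $\alpha$ unless indicated. The rescaling $w(rx)/r$ replaces $\omega$ by $\omega(r\,\cdot)$. Neither this nor multiplying $\omega$ by a constant affects \eqref{W}, and we do both freely.

\section{Hodograph transform and viscosity solutions}\label{sec2}

We set
\[
I(y):=\int_0^y\omega,\qquad M(y):=\int_0^y\frac I\omega,\qquad\sigma:=1-\frac1N.
\]

\begin{lemma}\label{lem weight}
If $F$ satisfies \eqref{H}, then $\omega$ satisfies \eqref{W} with $N=N(\Lambda)$. If in addition $tF'\ge F/\Lambda$, then $b(y)\ge c/y$. Furthermore, \eqref{W} implies
\[
I\asymp y\,\omega,\qquad M\asymp y^2,\qquad|M''|\le C,\qquad LM=1,
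\]
and
\begin{equation}\label{ratio}
(t/y)^N\le\omega(t)/\omega(y)\le C(y/t)^\sigma\qquad\textrm{for}\quad0<t\le y.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{H}, $y:=\int_0^t(2F)^{-1/2}$ is comparable to $t/\sqrt{F(t)}$. In particular $t\,dy/dt\ge cy$, so $y\to\infty$ as $t\to\infty$ and $g$ is globally defined. The first two claims follow from $b(y)=F'(t)/\sqrt{2F(t)}$ and $I(y)=\int_0^t\sqrt{2F}$.

The first inequality in \eqref{W} gives the lower bound in \eqref{ratio}, and hence $I\ge cy\omega$. The second one reads $I'/I\ge1/(Ny)$. Thus $I(t)/I(y)\le(t/y)^{1/N}$, which gives the upper bound. Finally, $M''=1-2bI/\omega$.
\end{proof}

If $W$ is a function with $W_n>0$, its \emph{hodograph transform} $v$ is defined by
\[
W\big(x',y+v(x',y)\big)=y.
\]
For $p=(p',p_n)$ let
\[
A(p)=\big(A'(p),A_n(p)\big):=\bigg(\frac{p'}{1+p_n},\ \frac12-\frac{1+p'\cdot p'}{2(1+p_n)^2}\bigg),
\]
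so that $A(p)=p+O(|p|^2)$. Since $\nabla W=(-\nabla'v,1)/(1+v_y)$, at corresponding points we have
\begin{equation}\label{AW}
A'(\nabla v)=-\nabla'W,\qquad A_n(\nabla v)={\textstyle\frac12}\big(1-|\nabla W|^2\big).
\end{equation}
The hodograph derivatives $\partial_i$ and $\partial_y$ correspond to $\partial_i-(W_i/W_n)\partial_n$ and $W_n^{-1}\partial_n$. Applying them to \eqref{AW} we get $\dv A(\nabla v)=-\Delta W$, and therefore
\begin{equation}\label{QP}
\QQ v:=\omega^{-1}\dv\big(\omega A(\nabla v)\big)=\dv A(\nabla v)+2bA_n(\nabla v)=-\PP W.
\end{equation}

\begin{definition}\label{def visc}
A \emph{test function} at $x_0$ is a function $W$ which is $C^{1,1}$ near $x_0$ and $C^2$ in $\{W>0\}$, with $W(x_0)=0$ and $|\nabla W|=1$ on $\{W=0\}$. A continuous function $u=g(w)\ge0$ is a \emph{viscosity solution} if \eqref{EL} holds in distributions and, at each $x_0\in\partial\{w>0\}$, there is no test function $W$ satisfying either of the following near $x_0$:
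\begin{itemize}
\item $\inf_{\{W>0\}}\PP W>0$, and $W<w$ except at $x_0$;
\item $\sup_{\{W>0\}}\PP W<0$, and $W>w$ in $\overline{\{w>0\}}\setminus\{x_0\}$.
\end{itemize}
We use the same name for $w$.
\end{definition}

In $\{u>0\}$ the function $\Delta u$ is continuous. Hence $w\in W^{2,p}_{\rm loc}$ there for all $p<\infty$, and $\PP w=0$ holds both a.e.\ and in the usual viscosity sense.

Minimizers are handled by a calibration; compare \cite{DS23}.

\begin{lemma}\label{lem calibration}
Let $W$ have hodograph transform $v\in C^{1,1}(\overline{B'_r}\times[0,\delta])$, with $A_n(\nabla v)=0$ on $\{y=0\}$. Let $D\subset B_r'\times\R$ be a ball, and let $z,\tilde z:D\to[0,\delta]$ have finite energy and agree outside a compact subset of $D$. If $\tilde z=W(\cdot+\tau e_n)_+$ on $\{\tilde z\ne z\}$ for some $\tau$, then
\[
\mathcal J(z)-\mathcal J(\tilde z)\ge\int_D\int_{\tilde z(x)}^{z(x)}\omega(y)\,\QQ v(x',y)\,dy\,dx.
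\]
If $W=x_n$, we may take $\delta=\infty$.
\end{lemma}

\begin{proof}
Let $p(x',y):=\nabla W(x',y+v(x',y))$ and $\Xi(x',y):=\int_0^y\omega(t)p(x',t)\,dt$. By \eqref{AW},
\[
\dv\big[\Xi(x',z)\big]=\omega(z)\,p(x',z)\cdot\nabla z-\int_0^z\omega\,\dv'A'(\nabla v)\,dy .
\]
Also, $\omega A_n(\nabla v)=\frac12\omega(1-|p|^2)$ is $O(y\omega)$, so it tends to zero as $y\to0$. Expanding the square, we obtain
\[
{\textstyle\frac12}\omega(z)\big(|\nabla z|^2+1\big)\chi_{\{z>0\}}
={\textstyle\frac12}\omega(z)|\nabla z-p(x',z)|^2\chi_{\{z>0\}}+\dv\big[\Xi(x',z)\big]+\int_0^z\omega\,\QQ v\,dy .
\]
Here $\Xi(x',z)\in W^{1,1}$, by truncation, because $\omega(z)|\nabla z|$ and $I(z)\le Cg(z)\sqrt{\omega(z)}$ are integrable on $\{z>0\}$. We subtract the same identity for $\tilde z$ and integrate. The divergences cancel, and the square for $\tilde z$ vanishes a.e.\ on $\{\tilde z\ne z\}$.
\end{proof}

\begin{lemma}\label{lem min}
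Continuous minimizers of $J$ are viscosity solutions.
\end{lemma}

\begin{proof}
Equation \eqref{EL} is clear. Let $W$ be a test function of one of the two excluded kinds, with $x_0=0$ and $\nabla W(0)=e_n$. In a small ball $D$, and for small $\tau>0$, let $\tilde w$ be $\max\{w,W(\cdot+\tau e_n)\}$ in the first case and $\min\{w,W(\cdot-\tau e_n)_+\}$ in the second. The set $\{\tilde w\ne w\}$ is open, nonempty, and compactly contained in $D$. By \eqref{QP} and Lemma \ref{lem calibration}, $\mathcal J(w)>\mathcal J(\tilde w)$, a contradiction.
\end{proof}

The next two lemmas are proved in Section \ref{sec7}.

\begin{lemma}\label{lem C1}
Let $F$ satisfy \eqref{H} and $tF'\ge F/\Lambda$. Then every solution $0\le u\in C^1(B_1)$ of \eqref{EL} is a viscosity solution.
\end{lemma}

\begin{lemma}\label{lem tangent}
In case {\rm(b)} of Theorem \ref{thm AP}, every free boundary point satisfying \eqref{tangent} is regular.
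\end{lemma}

\section{Boundary estimates for the linearized equation}\label{sec3}

\subsection{Schauder estimates}

Averages $\fint$ are taken with respect to $\omega\,dx'dy$, and we normalize $\omega(1)=1$.

\begin{lemma}\label{lem local}
Let $\dv(\omega\nabla z)=0$ weakly in $Q_1$, with $\fint_{Q_1}|\nabla z|^2\le1$. Then there is a vector $\xi\perp e_n$ such that $|\nabla z-\xi|\le C(|x'|+y)$ in $Q_{1/2}$.
\end{lemma}

\begin{proof}
Let $\partial^\mu$ denote derivatives in $x'$. By difference quotients and Caccioppoli's inequality, each $\partial^\mu z$ with $|\mu|\ge1$ is a weak solution, and $\int_{Q_{3/4}}\omega|\partial^\mu z|^2\le C_\mu$. The weak formulation then gives, for every $\mu$,
\begin{equation}\label{flux}
\omega(y)\,\partial^\mu z_y(x',y)=-\int_0^y\omega(t)\,\Delta'\partial^\mu z(x',t)\,dt .
\end{equation}
For $0<y\le\frac12$ let
\[
m_k(y):=\sum_{1\le|\mu|\le k}\|\partial^\mu z(\cdot,y)\|_{L^\infty(B'_{1/2})},\qquad
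\bar m_k(y):=\frac1{I(y)}\int_0^y\omega\,m_k .
\]
Sobolev's embedding in $x'$ gives $\bar m_k\le C_k/I\le C_ky^{-N-1}$. By \eqref{flux}, $|m_k'|\le C_ky\,\bar m_{k+2}$. These two facts imply $m_k(\frac12)\le C_k$, and so
\[
m_k(y)\le C_k+C_k\int_y^{1/2}t\,\bar m_{k+2}(t)\,dt.
\]
By Fubini's theorem, and since $I\bar m_{k+2}$ is nondecreasing,
\[
\bar m_k(y)\le m_k(y)+\frac1{I(y)}\int_0^yI\,|m_k'|\le m_k(y)+C_ky^2\,\bar m_{k+2}(y).
\]
Consequently, if $\bar m_k\le C_ky^{-j}$ for all $k$ and some integer $j\ge1$, then $m_k+\bar m_k\le C_ky^{1-j}$ for all $k$. After $N+1$ steps, all the $m_k$ are bounded. Then \eqref{flux} gives $|z_y|+|\nabla'z_y|\le Cy$, and we take $\xi=(\nabla'z(0),0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm schauder}]
Let $\|G\|_{C^\alpha}\le1$. If $\phi$ is Lipschitz and vanishes on $\{y=1\}$, then $\int\omega\phi^2=-2\int I\phi\phi_y$, and so $\int\omega\phi^2\le4N^2\int\omega\phi_y^2$. By the Lax--Milgram theorem, there is a unique solution $z$ in the completion of these functions for the norm $\|\nabla\phi\|_{L^2(\omega)}$. It satisfies $\int_S\omega|\nabla z|^2\le C$. Classical Schauder estimates apply away from $\{y=0\}$.

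Fix a point of $\{y=0\}$, say the origin, and let $\tilde z:=z-G_n(0)y$. Every constant $\xi\perp e_n$ satisfies $\dv(\omega\xi)=0$ weakly. Hence
\begin{equation}\label{frozen}
\dv\big(\omega\big[\nabla\tilde z-\xi-(G-G(0))\big]\big)=0\quad\textrm{weakly in }Q_1,\quad\textrm{for all }\xi\perp e_n.
\end{equation}
Let $E(r)^2:=\min_{\xi\perp e_n}\fint_{Q_r}|\nabla\tilde z-\xi|^2$. Using Lax--Milgram in $Q_r$, we write $\tilde z=z_0+z_1$, where $\dv(\omega\nabla z_0)=0$ weakly and $z_1$ vanishes on $\partial Q_r\cap\{y>0\}$. Testing \eqref{frozen} with $z_1$ gives $\fint_{Q_r}|\nabla z_1|^2\le Cr^{2\alpha}$. We apply Lemma \ref{lem local}, rescaled, to $z_0$ minus a linear function of $x'$, and get
\[
E(\theta r)\le C\theta E(r)+C_\theta r^\alpha\qquad\textrm{for}\quad0<\theta\le{\textstyle\frac12}.
\]
We fix $\theta$ with $C\theta\le\frac12\theta^\alpha$ and iterate. This gives $E(r)\le Cr^\alpha$, and hence a vector $\xi\perp e_n$ with $|\xi|\le C$ and $\fint_{Q_r}|\nabla\tilde z-\xi|^2\le Cr^{2\alpha}$ for all $r\le1$.

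In the ball $B_{r/2}(re_n)$ we have $\omega\asymp\omega(r)$ and $|\omega'|\le C\omega(r)/r$, and the weighted measure of this ball is comparable to that of $Q_{2r}$. Interior Schauder estimates for \eqref{frozen} therefore give $|\nabla z|+[\nabla z]_{C^\alpha}\le C$ in $B_{r/4}(re_n)$, for $r\le\frac12$. This holds above every point of $\{y=0\}$, and the global estimate follows by chaining these balls.
\end{proof}

\subsection{Solutions in a thin slab}

We call a function $\varphi$ on $\overline{B'_{1/2}}\times[0,\delta]$ \emph{admissible} if it is $C^{1,1}$, it is $C^2$ for $y>0$, its trace $\varphi(\cdot,0)$ is smooth, and $\varphi_y(\cdot,0)=0$. We set
\[
\|\varphi\|_*:=\|\varphi\|_{C^{1,1}}+\|\varphi(\cdot,0)\|_{C^3}.
\]

\begin{lemma}\label{lem fourier}
Let $\delta\in(0,1)$, and let $f$ be a real trigonometric polynomial on $\mathbb T$ of degree at most $k_0$, with $|f|\le1$. There is an admissible $\varphi_0$ with
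\[
L\varphi_0=0,\qquad\varphi_0(\cdot,\delta)=f,\qquad|\varphi_0|\le1,\qquad\|\varphi_0\|_*\le C(k_0).
\]
Moreover, with $\xi:=\nabla'\varphi_0(0)$ and $C$ independent of $k_0$,
\[
|\varphi_0(x',y)-\varphi_0(0)-\xi\cdot x'|\le C\delta^{-n-1}\big(|x'|^2+y^2\big)\qquad\textrm{for}\quad y\le\delta/2.
\]
\end{lemma}

\begin{proof}
For $\lambda\ge0$, let $\phi_\lambda$ solve the Volterra equation
\[
\phi_\lambda(y)=1+\lambda^2\int_0^y\frac1{\omega(t)}\int_0^t\omega\,\phi_\lambda\ dt.
\]
It is nondecreasing, with $\phi_\lambda'\le N\lambda^2y\phi_\lambda$ and $|\phi_\lambda''|\le C\lambda^2\phi_\lambda$. For $t\ge2/\lambda$, restricting the inner integral to $(t-1/\lambda,t)$ gives $\phi_\lambda'(t)\ge c\lambda\phi_\lambda(t-1/\lambda)$. Thus $\phi_\lambda(y+2/\lambda)\ge(1+c)\phi_\lambda(y)$ for $y\ge1/\lambda$, and so
\[
\phi_\lambda(\delta/2)\le Ce^{-c\lambda\delta}\phi_\lambda(\delta).
\]
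We take
\[
\varphi_0(x',y):=\sum_k\hat f(k)\,e^{ik\cdot x'}\,\frac{\phi_{|k|}(y)}{\phi_{|k|}(\delta)} .
\]
Testing $L\varphi_0=0$ with $\omega(\pm\varphi_0-1)_+$ on $\mathbb T\times(0,\delta)$ gives $|\varphi_0|\le1$. For $y\le\delta/2$, the second derivatives in $x'$ are bounded by $C\sum_k|k|^2e^{-c|k|\delta}\le C\delta^{-n-1}$. As in \eqref{flux}, it follows that $|\partial_y\varphi_0|\le C\delta^{-n-1}y$ there.
\end{proof}

\section{Improvement of flatness}\label{sec4}

In this section $w$ is a viscosity solution. Flatness in $B_1$ in the direction $e_n$ reads
\begin{equation}\label{flat}
(x_n-\e)_+\le w\le(x_n+\e)_+\quad\textrm{in}\quad B_1.
\end{equation}

We first turn barriers for $L$ into barriers for $w$. For an admissible $\varphi$ let
\[
v_\varphi:=\e\varphi+y\Big(\sqrt{1+\e^2|\nabla'\varphi(x',0)|^2}-1\Big),\qquad
\Theta_\varphi(x):=x_n-w(x)-v_\varphi\big(x',w(x)\big).
\]

\begin{lemma}\label{lem barrier}
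Given $K,\eta>0$ there is $\e_1>0$ such that the following holds if $\e\le\e_1$, $\delta\le1$, and $\|\varphi\|_*\le K$. Let $O:=\{|x'|<\frac12,\ w<\delta\}$.
\begin{itemize}
\item If $L\varphi\le-\eta$, then $\Theta_\varphi$ has no local maximum in $O$.
\item If $L\varphi\ge\eta$, then the restriction of $\Theta_\varphi$ to $O\cap\overline{\{w>0\}}$ has no local minimum.
\end{itemize}
\end{lemma}

\begin{proof}
Write $v=v_\varphi$. On $\{y=0\}$ we have $(1+v_y)^2=1+|\nabla'v|^2$, that is, $A_n(\nabla v)=0$. Since $\|v-\e\varphi\|_{C^{1,1}}\le C_K\e^2$, the field $A(\nabla v)-\e\nabla\varphi$ has Lipschitz norm at most $C_K\e^2$. Its last component vanishes on $\{y=0\}$, and $|b|\le C/y$. Therefore
\[
|\QQ v-\e L\varphi|\le C_K\e^2.
\]
We extend $v$ to $y<0$ as a $C^{1,1}$ function which is affine in $y$ there.

Suppose that $L\varphi\le-\eta$ and that $\Theta_\varphi$ has a local maximum at $x_0\in O$. Let $W$ have hodograph transform $v+\Theta_\varphi(x_0)$. Then $W\le w$ near $x_0$, with equality at $x_0$, and $\PP W\ge\e\eta/2$ in $\{W>0\}$ by \eqref{QP}. This rules out $w(x_0)>0$. Since $\partial_n\Theta_\varphi=1$ in the interior of $\{w=0\}$, we must have $x_0\in\partial\{w>0\}$.

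To make the contact strict, let $\tilde\varphi:=\varphi+\kappa(|x'-x_0'|^2+y^2)$, with $\kappa>0$ so small that $L\tilde\varphi\le-\eta/2$ and $\|\tilde\varphi\|_*\le K+1$. For small $\e$,
\[
v_{\tilde\varphi}-v_\varphi\ge\e\kappa\big(|x'-x_0'|^2+y^2\big)-C_K\e^2\kappa\,y|x'-x_0'|\ge{\textstyle\frac12}\e\kappa\big(|x'-x_0'|^2+y^2\big),
\]
with equality at $(x_0',0)$. The function $W$ built from $\tilde\varphi$ is then a test function of the first kind excluded in Definition \ref{def visc}. The second statement is proved in the same way, with the signs reversed.
\end{proof}

\begin{lemma}\label{lem interior}
Let $\ell$ be affine with $|\nabla\ell|=1$. If $\ell\ge r$ and $|w-\ell|\le\e r$ in $B_r(x_0)$, with $\e\le\frac12$, then
\[
|\nabla w-\nabla\ell|+r^\alpha[\nabla w]_{C^\alpha}\le C\e\quad\textrm{in}\quad B_{r/2}(x_0).
\]
\end{lemma}

\begin{proof}
We may assume $r=1$ and $\omega(\ell(x_0))=1$. The function $\int_{\ell(x_0)}^{w}\sqrt\omega$ is bounded, and so is its Laplacian $b(w)\sqrt{\omega(w)}$. Thus $|\nabla w|\le C$ in $B_{3/4}(x_0)$. We conclude by $W^{2,p}$ estimates for
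\begin{equation}\label{drift}
\Delta(w-\ell)+b(w)(\nabla w+\nabla\ell)\cdot\nabla(w-\ell)=0,
\end{equation}
which is a linear equation with bounded drift.
\end{proof}

\begin{lemma}\label{lem improvement}
For each $\alpha\in(0,1)$ there are $\rho,\e_2\in(0,1)$ such that, if $0\in\partial\{w>0\}$ and \eqref{flat} holds with $\e\le\e_2$, then $w$ is $\rho^\alpha\e$-flat in $B_\rho$ in a direction $e$ with $|e-e_n|\le C\e$.
\end{lemma}

\begin{proof}
Let $\delta$ be small, to be fixed below, and let $\e$ be small depending on $\delta$. Set
\[
Z:=\big\{|x'|\le{\textstyle\frac12},\ |x_n|\le{\textstyle\frac12},\ w\le\delta\big\},\qquad Z^+:=Z\cap\overline{\{w>0\}},\qquad\zeta:=\frac{x_n-w}{\e}.
\]
By \eqref{flat}, $|\zeta|\le1$ on $Z^+$.

\medskip
\noindent\textit{Step 1:} We approximate $\zeta$ by a solution of the linearized equation.

By Lemma \ref{lem interior}, $|\nabla w-e_n|\le C\e/\delta$ where $|x'|\le\frac12$ and $|x_n-\delta|<\delta/8$. Hence $Z\cap\{w=\delta\}$ is a graph $x_n=\delta+\e f_0(x')$, with $|f_0|\le1$ and $|\nabla f_0|\le C/\delta$. We extend $f_0$ to $\mathbb T$ with the same bounds. A Fej\'er mean $f$, of degree depending only on $\delta$, satisfies $|f|\le1$ and $|f-f_0|\le e^{-1/\delta}$. Let $\varphi_0$ and $\xi$ be given by Lemma \ref{lem fourier}.

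Let $\lambda:=c_0/\delta$, with $c_0$ such that $3\lambda^2M(\delta)\le1$, and let
\[
\varphi_1:=e^{-1/\delta}+\frac{2\big(2-3\lambda^2M(y)\big)}{\cosh\big(\lambda/(2\sqrt n)\big)}\sum_{i<n}\cosh(\lambda x_i).
\]
Since
\[
L\big[(2-3\lambda^2M)\cosh(\lambda x_i)\big]=-\lambda^2(1+3\lambda^2M)\cosh(\lambda x_i),
\]
we have $L\varphi_1\le-\eta(\delta)<0$. Moreover, $\varphi_1\ge e^{-1/\delta}$ everywhere, $\varphi_1\ge2$ for $|x'|=\frac12$, and $\varphi_1\le Ce^{-c/\delta}$ for $|x'|\le\delta$. In particular,
\begin{equation}\label{on bdry}
|\zeta-\varphi_0(x',w)|\le\varphi_1(x',w)\quad\textrm{at the points of $Z^+$ where $|x'|=\tfrac12$ or $w=\delta$}.
\end{equation}

The maximum of $\Theta_{\varphi_0+\varphi_1}$ over $Z$ is attained in $Z^+$, because this function increases with $x_n$ outside $\overline{\{w>0\}}$. By Lemma \ref{lem barrier}, it is attained at one of the points in \eqref{on bdry}. The same holds for the minimum of $\Theta_{\varphi_0-\varphi_1}$ over $Z^+$. As $|v_\varphi-\e\varphi|\le C_\delta\e^2$ for $\varphi=\varphi_0\pm\varphi_1$, we deduce that
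\[
|\zeta-\varphi_0(x',w)|\le Ce^{-c/\delta}+C_\delta\e\quad\textrm{in}\quad Z^+\cap\{|x'|\le\delta\}.
\]

\medskip
\noindent\textit{Step 2:} We choose the scales.

Let $\rho:=\delta^{(n+2)/(1-\alpha)}$, so that $\delta^{-n-1}\rho^2=\delta\rho^{1+\alpha}$. We combine Step 1, the fact that $\zeta(0)=0$, and Lemma \ref{lem fourier}. At the points of $Z^+$ with $|x'|\le\rho$ and $w\le2\rho$ this gives
\[
|\zeta-\xi\cdot x'|\le C\delta\rho^{1+\alpha}+Ce^{-c/\delta}+C_\delta\e\le{\textstyle\frac12}\rho^{1+\alpha},
\]
provided that first $\delta$ and then $\e_2$ are chosen small. Let $e:=(-\e\xi,1)/\sqrt{1+\e^2|\xi|^2}$. Decreasing $\e_2$, we get $|w-x\cdot e|\le\e\rho^{1+\alpha}$ at these points, which include all of $\overline{\{w>0\}}\cap B_\rho$.

Any other $x\in B_\rho$ lies vertically below a free boundary point $\bar x\in Z^+$. Hence $x\cdot e\le\bar x\cdot e\le\e\rho^{1+\alpha}$, and the lemma follows.
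\end{proof}

From now on we fix $\alpha:=(1+\sigma)/2$.

\begin{proposition}\label{prop C1a}
If \eqref{flat} holds with $\e$ small, then $w$ has a hodograph transform $v$ on $\overline{B'_{3/4}}\times[0,\frac14]$, the free boundary is the graph of $v(\cdot,0)$, and $\|v\|_{C^{1,\alpha}}\le C\e$. Moreover, $\dv(\omega A(\nabla v))=0$ weakly in this cylinder.
\end{proposition}

\begin{proof}
We iterate Lemma \ref{lem improvement} at each $z\in\partial\{w>0\}\cap B_{15/16}$. This gives a unit vector $e_z$, with $|e_z-e_n|\le C\e$, such that $w$ is $C\e r^\alpha$-flat in $B_r(z)$ in the direction $e_z$ for all $r\le\frac1{16}$. Comparing two points, we get $|e_z-e_{\bar z}|\le C\e|z-\bar z|^\alpha$.

Let $x\in B_{7/8}\cap\{w>0\}$, let $z$ be a nearest free boundary point, and let $r=|x-z|$. If $r\le\frac1{32}$, then $B_r(x)\subset\{w>0\}$ forces $(x-z)\cdot e_z\ge r/2$, and Lemma \ref{lem interior} yields
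\[
|\nabla w-e_z|\le C\e r^\alpha,\qquad[\nabla w]_{C^\alpha}\le C\e\qquad\textrm{in}\quad B_{r/8}(x).
\]
If $r>\frac1{32}$ we use Lemma \ref{lem interior} with $\ell=x_n$. Together, these estimates show that $w-x_n$ has $C^{1,\alpha}$ norm at most $C\e$ in $\overline{\{w>0\}}\cap B_{7/8}$, and that $|\nabla w|=1$ on the free boundary. This gives $v$ and its bound.

By \eqref{QP}, $\QQ v=0$ a.e.\ in $\{y>0\}$. By \eqref{AW} and \eqref{ratio}, $\omega|A_n(\nabla v)|=O(y^{\alpha-\sigma})$. We integrate by parts in $\{y>t\}$ and let $t\to0$ to obtain the weak formulation.
\end{proof}

\section{Analytic free boundary regularity}\label{sec5}

\subsection{Tangential analyticity}

\begin{proposition}\label{prop tang}
There are $\e_3,a_0>0$ such that the following holds. Let $\dv(\omega A(\nabla v))=0$ weakly in $Q_1$, with $\|v\|_{C^{1,\alpha}(\overline{Q_1})}\le\e\le\e_3$. Then $v$ extends to
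\[
\{a\in\C^{n-1}:|a|<a_0\}\times[0,{\textstyle\frac14}],
\]
in such a way that $v$ and $v_y$ are continuous, holomorphic in $a$, and bounded by $C\e$.
\end{proposition}

\begin{proof}
\noindent\textit{Step 1:} We find an equation for the local translations of $v$.

Multiplying $v$ by a cutoff, we obtain $\tilde v\in C^{1,\alpha}(\overline S)$ which equals $v$ in $Q_{1/2}$, vanishes on $\{y=1\}$, and has norm at most $C\e$. Fix $\eta\in C_c^\infty(B'_{1/2}\times(-\frac12,\frac12))$ with $\eta=1$ in $Q_{1/4}$, and set
\[
\Phi_a(x',y):=\big(x'+\eta(x',y)a,\ y\big),\qquad D_a:=D\Phi_a,\qquad A_a(p):=(\det D_a)\,D_a^{-1}A\big(D_a^{-T}p\big).
\]
For small real $a$, the map $\Phi_a$ is a diffeomorphism of $\overline S$. It preserves $y$, and hence the weight. Let $v_a:=\tilde v\circ\Phi_a$. For any Lipschitz $\phi$, the function $\phi\circ\Phi_a^{-1}-\phi$ vanishes outside the support of $\eta$, so it can be used in the equation for $v$. Changing variables,
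\[
\int_S\omega\,A(\nabla\tilde v)\cdot\nabla\phi=\int_S\omega\,A(\nabla\tilde v)\cdot\nabla(\phi\circ\Phi_a^{-1})=\int_S\omega\,A_a(\nabla v_a)\cdot\nabla\phi .
\]
In other words, $v_a$ is a fixed point of
\[
\Psi_a(z):=\TT\big[A(\nabla\tilde v)+\nabla z-A_a(\nabla z)\big].
\]

\medskip
\noindent\textit{Step 2:} We let $a$ be complex.

Let $X$ be the space of complex valued functions in $C^{1,\alpha}(\overline S)$ vanishing on $\{y=1\}$. The matrix $D_a$ is affine in $a$, the map $A$ is rational, and $C^\alpha(\overline S)$ is a Banach algebra. Hence, by Theorem \ref{thm schauder}, $\Psi_a(z)$ is defined and holomorphic for $(a,z)$ near the origin of $\C^{n-1}\times X$. Since $A(p)=p+O(|p|^2)$, we have
\[
\|\Psi_a(0)\|\le C\e,\qquad\|D_z\Psi_a(z)\|\le C\big(|a|+\|z\|\big).
\]
Thus, if $a_0$ and then $\e_3$ are small, $\Psi_a$ is a $\frac12$-contraction of the ball $\{\|z\|\le a_0\}$ for every $|a|<a_0$. Its fixed point $z_a$ satisfies $\|z_a\|\le C\e$. It is holomorphic in $a$, being the uniform limit of the iterates $\Psi_a^j(0)$.

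For real $a$ we have $\|v_a\|\le C\e\le a_0$, so $v_a=z_a$. Hence $v(a,y)=z_a(0,y)$ for $y\le\frac14$, and the right hand side is the desired extension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm F}]
Let $v$ be given by Proposition \ref{prop C1a}, and let $h=v(\cdot,0)$. For each $x_0'\in B'_{1/2}$ we apply Proposition \ref{prop tang} to $4v(x_0'+x'/4,y/4)$. Cauchy's estimates give the result.
\end{proof}

\subsection{The Cauchy problem from the free boundary}

Near the origin, $p$ can be recovered from $U=(p',q):=(p',A_n(p))$. Namely,
\[
p_n=V(U):=\sqrt{\frac{1+p'\cdot p'}{1-2q}}-1,\qquad A'(p)=Y(U):=\frac{p'}{1+V(U)} .
\]
We fix a small $\kappa>0$ such that $V$ and $Y$ are holomorphic, with $|V|\le\frac12$, for $|U|\le2\kappa$. In terms of $U=(\nabla'v,A_n(\nabla v))$ and $h=v(\cdot,0)$, the equation $\QQ v=0$ and its boundary condition read
\begin{equation}\label{system}
\begin{split}
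p'(\cdot,y)&=\nabla h+\int_0^y\nabla'\big[V(U(\cdot,t))\big]\,dt,\\
q(\cdot,y)&=-\int_0^y\frac{\omega(t)}{\omega(y)}\,\dv'\big[Y(U(\cdot,t))\big]\,dt .
\end{split}
\end{equation}
By a \emph{small solution} of \eqref{system} we mean one which is continuous, holomorphic in the first variable $a\in\C^{n-1}$, and satisfies $|U|\le\kappa$.

\begin{lemma}\label{lem CK}
There is $K\ge1$ such that the following holds. If $h$ is holomorphic in $\{|a|<2\}$ with $|\nabla h|\le\kappa/2$, then \eqref{system} has a small solution $U$ in
\[
\mathcal D:=\{(a,y):\ y\ge0,\ \varrho(a,y):=1-|a|-K|y|>0\}.
\]
Every small solution in $\{|a|<2\}\times[0,1]$ coincides with $U$ in $\mathcal D$. If $\omega$ is a multiple of $y^s$, then $U$ extends holomorphically to $\{(a,y)\in\C^n:\varrho>0\}$.
\end{lemma}

\begin{proof}
Choose $R$ such that holomorphic maps bounded by $\kappa$ in $\{|a|<2\}$ have gradient at most $R/2$ in $\{|a|<1\}$. Let $\mathcal K$ be the set of continuous maps on $\mathcal D$, holomorphic in $a$, with
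\[
|U|\le\kappa,\qquad|\nabla'U|\le R\varrho^{-1/2}.
\]
It is complete for the distance $\|U-\tilde U\|:=\sup\varrho^{1/2}|U-\tilde U|$. Let $\mathcal SU$ denote the right hand side of \eqref{system}.

We use two facts. First, by Cauchy's estimate in a ball of radius $\varrho/2$, a bound $|f|\le\varrho^{-1/2}$ implies $|\nabla'f|\le C\varrho^{-3/2}$. Second, by \eqref{ratio}, both kernels in \eqref{system} are at most $C(y/t)^\sigma$. This function decreases in $t$, while $1/\varrho(a,t)$ increases. Chebyshev's integral inequality therefore gives, for $j>0$,
\[
\int_0^y(y/t)^\sigma\varrho(a,t)^{-j}\,dt\le\frac1{1-\sigma}\int_0^y\varrho(a,t)^{-j}\,dt.
\]
The last integral is at most $2/K$ for $j=\frac12$, and at most $(2/K)\varrho(a,y)^{-1/2}$ for $j=\frac32$.

For $U\in\mathcal K$, the first and second derivatives in $a$ of $V(U)$ and $Y(U)$ are bounded by $C\varrho^{-1/2}$ and $C\varrho^{-3/2}$, respectively. The first derivatives of $V(U)-V(\tilde U)$ and $Y(U)-Y(\tilde U)$ are bounded by $C\|U-\tilde U\|\varrho^{-3/2}$. Hence
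\[
|\mathcal SU|\le\frac\kappa2+\frac CK,\qquad
|\nabla'\mathcal SU|\le\frac R2+\frac CK\varrho^{-1/2},\qquad
\|\mathcal SU-\mathcal S\tilde U\|\le\frac CK\|U-\tilde U\|.
\]
For large $K$, the map $\mathcal S$ is a contraction of $\mathcal K$. This gives existence. It also gives the uniqueness claim, since small solutions in $\{|a|<2\}\times[0,1]$ belong to $\mathcal K$.

If $\omega$ is a multiple of $y^s$, the integrals in \eqref{system} have the form $y\int_0^1f(a,\tau y)\,d\tau$ and $y\int_0^1\tau^sf(a,\tau y)\,d\tau$. They make sense for complex $y$ and preserve holomorphy in $(a,y)$. The same estimates hold with $|y|$ in place of $y$. They produce a holomorphic fixed point, whose restriction to $\mathcal D$ is $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm converse}]
\noindent\textit{Step 1:} We prove uniqueness.

Let $0$ be a regular point of a viscosity solution, with inner normal $e_n$. By Proposition \ref{prop C1a} and its proof, $w$ is $\e$-flat in the direction $e_n$ at all small scales, for any given $\e>0$. By Proposition \ref{prop tang}, after any sufficiently large dilation $\nabla v$ extends to $\{|a|<2\}\times[0,1]$, holomorphically in $a$, and is as small as we wish there.

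The map $U=(\nabla'v,A_n(\nabla v))$ satisfies \eqref{system} for real $a$, and hence for complex $a$. Thus it is the solution given by Lemma \ref{lem CK}. In particular, $v=h+\int_0^yV(U)\,dt$ is determined by $h$ near the origin.

\medskip
\noindent\textit{Step 2:} We prove existence.

After a rotation and a dilation, $\Omega=\{x_n>h(x')\}$ near $0$, with $h$ as in Lemma \ref{lem CK}, $h(0)=0$, and $\nabla h(0)=0$. The solution $U$ is real for real $a$, since $\mathcal S$ preserves this property. Let $v:=h+\int_0^yV(U)\,dt$. Then $\nabla v=(p',V(U))$, and so $A(\nabla v)=(Y(U),q)$.

By \eqref{system}, near the origin we have $\QQ v=0$ and $|q|\le Cy$, and both $\partial_yp'$ and $q_y=-\dv'[Y(U)]-2bq$ are bounded. Thus $v\in C^{1,1}$. Let $w$ be the function with hodograph transform $v$, extended by zero outside $\Omega$. Its gradient at $0$ from within $\Omega$ is $e_n$, so $0$ is regular.

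Let $z$ be a competitor for $w$ in a small ball $B_\rho$, and let $\tilde z:=\min\{z,x_n+3\rho\}$. Since $w\le2\rho$ in $B_\rho$, this is also a competitor. Lemma \ref{lem calibration} with $W=x_n$ gives $\mathcal J(z)\ge\mathcal J(\tilde z)$. As $\tilde z\le4\rho$, we can apply that lemma again with the transform $v$, and we get $\mathcal J(\tilde z)\ge\mathcal J(w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm AP}]
By Lemmas \ref{lem min} and \ref{lem C1}, $u$ is a viscosity solution. Let $0$ be a regular point. By Step 1 above and the last statement of Lemma \ref{lem CK}, $v=h+\int_0^yV(U)\,dt$ extends analytically to a full neighborhood of the origin.

Thus $(x',y)\mapsto(x',y+v)$ is a local analytic diffeomorphism, and the last component of its inverse is an analytic extension of $w$. This extension and the signed distance to the free boundary are analytic, and both vanish exactly to first order on it. So $w/d$ extends to a positive analytic function. Since $u$ is a multiple of $w^\beta$, the claims on $u^{1/\beta}$ and $u/d^\beta$ follow. The last statement of the theorem is Lemma \ref{lem tangent}.
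\end{proof}

\section{Singular Lipschitz free boundaries}\label{sec6}

\begin{proof}[Proof of Theorem \ref{thm cone}]
It is enough to take $n=3$. Note that $1<\beta<2$.

\medskip
\noindent\textit{Step 1:} We reduce the problem to an ODE.

Let $\theta$ be the angle with $e_3$. For $u=|x|^\beta\varphi(\theta)$ the equation is
\begin{equation}\label{ode theta}
\varphi''+\cot\theta\,\varphi'+\beta(\beta+1)\varphi=\varphi^{\gamma-1}.
\end{equation}
Let $t:=\log\tan(\theta/2)$, so that $\sin\theta=1/\cosh t$ and $\cot\theta=-\sinh t$. Writing $\varphi=(\sin\theta)^\beta z(t)$, we obtain
\begin{equation}\label{ode t}
z''-2\beta\tanh t\ z'+G'(z)=0,\qquad G(z):=\frac{\beta^2}2z^2-\frac{z^\gamma}\gamma .
\end{equation}
This equation is invariant under $t\mapsto-t$. The energy $E:=\frac12(z')^2+G(z)$ satisfies $E'=2\beta\tanh t\,(z')^2$, so it decreases for $t<0$. We have $G(0)=0$. The only critical point of $G$ in $(0,\infty)$ is its minimum $z_*=\beta^{-\beta}$, where $G''(z_*)=2\beta$.

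Write $(z-z_*,z')=R(\cos\vartheta,\sin\vartheta)$. A nonconstant solution has $R>0$, and
\[
-\vartheta'=\sin^2\vartheta-2\beta\tanh t\,\sin\vartheta\cos\vartheta+\frac{G'(z)}{z-z_*}\cos^2\vartheta .
\]
Since $2\beta>\beta^2$, this quadratic form is positive definite for $z$ near $z_*$, uniformly in $t$. Thus, for some small $\eta>0$,
\begin{equation}\label{rotation}
\vartheta'\le-c<0\qquad\textrm{whenever}\quad E<G(z_*)+\eta .
\end{equation}

We will also use the limit equation
\begin{equation}\label{ode limit}
z''+2\beta z'+G'(z)=0 .
\end{equation}
By LaSalle's principle, a solution of \eqref{ode limit} that stays bounded away from zero as $t\to\infty$ satisfies $(z,z')\to(z_*,0)$.

\medskip
\noindent\textit{Step 2:} We construct two families of solutions, depending continuously on a large parameter $T$.

The first family starts from a free boundary: $z_{1,T}=z_{1,T}'=0$ at $t=-T$, and $z_{1,T}>0$ afterwards. To construct it we take $z$ as the variable and put $z'=\sqrt{2z^\gamma/\gamma}\,p(z)$. The energy identity becomes
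\[
p^2=1-\frac{\gamma\beta^2}{2}z^{2-\gamma}+\frac{2\beta\sqrt{2\gamma}}{z^{\gamma}}\int_0^z\tau^{\gamma/2}p(\tau)\tanh t(\tau)\,d\tau,\qquad
t(z)=-T+\sqrt{\frac\gamma2}\int_0^z\frac{d\tau}{\tau^{\gamma/2}p(\tau)} .
\]
For small $z_0$ this defines a contraction for $p\in C([0,z_0];[\frac12,2])$, uniformly in $T$. The fixed point depends continuously on $T$ and converges as $T\to\infty$. Right after $t=-T$ we have $E<0$, so the solution continues up to $t=0$ and stays away from zero. The same holds, for all later times, for the corresponding solution of \eqref{ode limit}.

The second family is regular on the positive $x_3$-axis. Let $\epsilon:=2e^{-T}$, and let $z_{2,T}$ correspond to the solution of \eqref{ode theta} with $\varphi(0)=\epsilon^\beta$ and $\varphi'(0)=0$. As $T\to\infty$, the functions $\epsilon^{-\beta}\varphi(\epsilon r)$ converge in $C^1_{\rm loc}$ to the solution of
\[
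(r\psi')'=r\psi^{\gamma-1},\qquad\psi(0)=1,\quad\psi'(0)=0.
\]
This solution is global and increasing. Since $\gamma<1$, it follows that $\psi'\ge\frac r2\psi^{\gamma-1}$, and so $\psi\ge cr^\beta$. Therefore $z_{2,T}(t-T)\to e^{-\beta t}\psi(e^t)\ge c$.

In both cases, $z_{i,T}(\cdot-T)$ converges in $C^1_{\rm loc}(0,\infty)$ to a nonconstant solution of \eqref{ode limit}, whose orbit tends to $(z_*,0)$. Hence there is $t_1$ such that, for large $T$, we have $E<G(z_*)+\eta$ at time $t_1-T$. By monotonicity, the solution exists and satisfies this inequality on all of $[t_1-T,0]$.

Let $(R_i(T),\vartheta_i(T))$ be the polar coordinates of $z_{i,T}$ at $t=0$. Here the angle is lifted continuously, in such a way that its value at time $t_1-T$ converges as $T\to\infty$. Then $R_i>0$ and $\vartheta_i$ are continuous, and
\[
R_i(T)\to0,\qquad\vartheta_i(T)\to-\infty\qquad\textrm{as}\quad T\to\infty.
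\]
The first limit holds because $\eta$ can be taken arbitrarily small, and the second follows from \eqref{rotation}.

\medskip
\noindent\textit{Step 3:} We match the two families.

Fix a large $T_0$. In the half-plane $\{(R,\vartheta):R>0\}$, consider the curves
\[
\Gamma_1:=(R_1,\vartheta_1),\qquad\Gamma_2:=(R_2,-\vartheta_2),\qquad T\ge T_0.
\]
Choose $T_1\ge T_0$ with $R_1<R_2(T_0)$ on $[T_1,\infty)$. The curve $\Gamma_2$ meets the line $\{R=R_1(T_1)\}$ in a bounded set. So, after adding a multiple of $2\pi$ to $\vartheta_1$, the ray from $\Gamma_1(T_1)$ in the direction of increasing $\vartheta$ misses $\Gamma_2$. The angle is bounded below on $\Gamma_2$. So, for large $T_2$, the ray from $\Gamma_1(T_2)$ in the direction of decreasing $\vartheta$ also misses $\Gamma_2$.

The two rays and the arc $\Gamma_1([T_1,T_2])$ form a path from $\vartheta=+\infty$ to $\vartheta=-\infty$ inside a strip $\{0<c\le R<R_2(T_0)\}$. The curve $\Gamma_2$ goes from one side of this strip to the other, so it meets the arc. Thus there are $T,T'\ge T_0$ with
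\[
z_{2,T'}(0)=z_{1,T}(0),\qquad z_{2,T'}'(0)=-z_{1,T}'(0).
\]

Let $z(t)$ be $z_{2,T'}(t)$ for $t\le0$, $z_{1,T}(-t)$ for $0\le t\le T$, and zero for $t\ge T$. It is a positive solution of \eqref{ode t} on $(-\infty,T)$. The corresponding $u$ is smooth and solves the equation in
\[
\{u>0\}=\Big\{x_3>-\sinh T\,\sqrt{x_1^2+x_2^2}\,\Big\}.
\]
Near $t=T$ we have $z\asymp(T-t)^\beta$, $z'\to0$, and $|z''|\le C(T-t)^{\beta-2}$. Hence $u$ is $C^{1,\beta-1}$ on the unit sphere and, by homogeneity, locally in $\R^3$. Since $T_0$ was arbitrary, the theorem follows.
\end{proof}

\section{Barrier and blow-up lemmas}\label{sec7}

\begin{proof}[Proof of Lemma \ref{lem C1}]
Recall that $b\ge c/y$. Suppose that there is a test function $W$ of one of the two excluded kinds, with $x_0=0$ and $\nabla W(0)=e_n$. Constants may now depend on $W$.

\medskip
\noindent\textit{Step 1:} We reduce to a contact with slope different from $1$.

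In the first case, we replace the hodograph transform $v$ of $W$ by $v-\kappa y$, with $\kappa>0$ small. Since $b\ge0$ and $A_n$ increases with $p_n$, we have $\QQ(v-\kappa y)\le\QQ v+C\kappa<0$. So the new function $\tilde W$ satisfies $\PP\tilde W>0$ in $\{\tilde W>0\}$, and $|\nabla\tilde W|>1$ on $\{\tilde W=0\}$.

The contact of $W$ was strict. Hence a small vertical translate of $\tilde W$ touches $w$ from below at a point $x_1$ near $0$, which must lie on the free boundary. As $\tilde W\in C^{1,1}$, there are $a>1$ and a ball $B_R(z)$ with $x_1\in\partial B_R(z)$ such that, for all small $r$,
\begin{equation}\label{below}
w\ge a\,d\quad\textrm{in}\quad\{0\le d\le r\},\qquad\textrm{where now}\quad d:=R-|x-z|.
\end{equation}
In the second case we use $v+\kappa y$. In the same way we find $a\in(0,1)$ and a free boundary point $x_1\in\partial B_R(z)$ with
\begin{equation}\label{above}
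w\le a\,d_+\quad\textrm{in}\quad\{d\le r\},\qquad\textrm{where now}\quad d:=|x-z|-R.
\end{equation}

We exclude both by radial barriers. If $\psi'=\sqrt{q(\psi)}$, then at the points where $\psi(d-\tau)=y$ we have
\begin{equation}\label{radial}
\PP\big[\psi(d-\tau)\big]={\textstyle\frac12}q'(y)+b(y)\big(q(y)-1\big)+\sqrt{q(y)}\,\Delta d .
\end{equation}
Fix $a_1$ strictly between $a$ and $1$, and let $\eta\in(0,1)$.

\medskip
\noindent\textit{Step 2:} We exclude \eqref{below}.

Take $q=a_1^2+\eta(1+\sqrt y)/\omega$ and $\psi(0)=0$. The right hand side of \eqref{radial} is at least
\[
\frac cy+\frac{\eta}{4\omega\sqrt y}-C\Big(1+\sqrt{\eta/\omega}\Big).
\]
By the arithmetic--geometric mean inequality, this is positive for $y\le y_0$, with $y_0$ independent of $\eta$. Fix $r$ with $ar\le y_0$. As $\eta\to0$ we have $\psi(t)\to a_1t$, so we can fix $\eta$ with $\psi(r)<ar$.

We slide $\psi(d-\tau)$ from $\tau=r$ down to $\tau=0$. For $\tau>0$ it cannot touch $w$ from below in $\{\tau\le d\le r\}$. Hence $u\ge g(\psi(d))$ in $\{0\le d\le r\}$. But $(g\circ\psi)'=\sqrt{\omega q}\ge\sqrt\eta$, which contradicts $\nabla u(x_1)=0$.

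\medskip
\noindent\textit{Step 3:} We exclude \eqref{above}.

Take $q=\min\{a_1^2,\mu\log(y/\eta)\}$ for $y\ge\eta$. Let $\psi=\eta$ on $(-\infty,0]$, and let $\psi$ be the strictly increasing solution on $(0,\infty)$. Then $\psi\in C^{1,1}$, $\psi'\le a_1$, and $\psi''\le\mu/(2\psi)$. If $\psi(d-\tau)$ touched $w$ from above at height $y$, at a point with $d<r$, we would get
\[
0\le\frac\mu y-\frac{c(1-a_1^2)}y+C .
\]
For a small fixed $\mu$, this is impossible when $y\le y_0$, with $y_0$ independent of $\eta$.

Fix $r\le y_0/3$ and $\tau_0:=(1-a/a_1)r/2$. As $\eta\to0$ we have $\psi(t)\to a_1t_+$ locally uniformly, so $\psi(r-\tau_0)>ar$ for small $\eta$. Sliding from $\tau=-r$ up to $\tau=\tau_0$ and then letting $\eta\to0$, we get $w\le a_1(d-\tau_0)_+$ in $\{d\le r\}$. Thus $w$ vanishes near $x_1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem tangent}]
We may assume $x_0=0$ and $e=e_n$. The equation is $2w\Delta w=s(1-|\nabla w|^2)$, with $s>0$. The estimates in Steps 1 and 2 are of a classical type \cite{AP86}; we prove them because $u$ need not be a minimizer.

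\medskip
\noindent\textit{Step 1:} We show that $w$ is Lipschitz and nondegenerate near $0$.

For the first claim we need $|\nabla u(x)|\le Cr^{\beta-1}$, where $r:=u(x)^{1/\beta}>0$. If $\gamma\le1$, this follows from
\[
0\le u(x+\xi)\le u(x)+\nabla u(x)\cdot\xi+C|\xi|^\beta,\qquad|\xi|=r.
\]
If $\gamma>1$, then $u\in C^2$, and $\tilde u:=r^{-\beta}u(x+r\,\cdot)$ satisfies $0\le\Delta\tilde u\le1+\tilde u$ and $\tilde u(0)=1$. Harnack's inequality for $1+\tilde u$ and the gradient estimate give $|\nabla\tilde u(0)|\le C$. From here on we only use the Lipschitz bound and the equation.

Let $w(x_1)>0$. At a positive interior maximum of $w^2-c|x-x_1|^2$ we would have $|\nabla w|^2\le c$, and so $2nc\ge\Delta(w^2)\ge s(1-c)$. This is false for small $c$. Letting $x_1\to0$, we get $\sup_{B_r}w^2\ge cr^2$.

Consequently, along a sequence $r\to0$, the functions $w(rx)/r$ converge locally uniformly to a Lipschitz function $w_0$ on $\R^n$. It solves the equation in $\{w_0>0\}$, it vanishes in $\{x_n\le0\}$, and $0\in\partial\{w_0>0\}$. Since $g(w_0)\in C^1$, it is a viscosity solution by Lemma \ref{lem C1}.

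\medskip
\noindent\textit{Step 2:} We show that $w_0\le(x_n)_+$.

Let $q_*:=\sup_{\{w_0>0\}}|\nabla w_0|^2$. We rescale around the points of a maximizing sequence, so that the value at the center is $1$, and pass to the limit. This gives a solution $\bar w$ for which $|\nabla\bar w|^2$ has an interior maximum, equal to $q_*$, at a point where $\bar w=1$. At that point,
\[
0\ge{\textstyle\frac12}\Delta|\nabla\bar w|^2\ge\nabla\bar w\cdot\nabla\Delta\bar w={\textstyle\frac s2}\,q_*(q_*-1).
\]
Thus $q_*\le1$, and the claim follows.

\medskip
\noindent\textit{Step 3:} We show that $w_0=(x_n)_+$.

Otherwise, the strong maximum principle for \eqref{drift} gives $w_0<x_n$ in $\{x_n>0\}$. Let
\[
\varphi:=1-12|x'|^2+24nM(y),
\]
and choose $\delta\le1$ with $24nM(\delta)\le1$. Then $L\varphi=24$, $\varphi(0)=1$, and $\varphi\le-1$ for $|x'|=\frac12$, $y\le\delta$.

Consider $\Theta_\varphi$, built from $w_0$ with $\e$ small, on the compact set $\overline{\{w_0>0\}}\cap\{|x'|\le\frac12,\ x_n\le\delta/2\}$. It is positive where $|x'|=\frac12$, because $x_n-w_0\ge0$ and $v_\varphi<0$ there. It is positive where $x_n=\delta/2$, because $x_n-w_0$ has a positive minimum there. But $\Theta_\varphi(0)=-\e$. So its minimum is attained at a point excluded by Lemma \ref{lem barrier}.

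Hence $w_0=(x_n)_+$. Together with \eqref{tangent}, this shows that $0$ is regular.
\end{proof}

\end{document}
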